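\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Gram}{\mathrm{Gram}}
\newcommand{\ba}{\mathbf a}\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
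\newcommand{\bI}{\mathbf I}\newcommand{\bJ}{\mathbf J}
\newcommand{\bN}{\mathbf N}\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bxi}{\boldsymbol\xi}

\title{The sharp threshold for the information-theoretic reduction\\ of deep neural networks to linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sample size $n$ up to which a Bayes-optimal deep neural network, trained on data from a teacher with the same architecture, is information-theoretically equivalent to a generalized linear model. Camilli, Tieplova, Bergamin and Barbier proved the equivalence for smooth odd activations and $n=o(d^{3/2})$, where $d$ is the order of the widths. We prove it for Lipschitz activations, arbitrary diverging widths and $n=o(n_*)$, with $n_*=\min\{d_0d_h,d_0^{\,p}\}$. Here $d_0$ is the input dimension, $d_h$ is the smallest hidden width, and $p\ge2$ is the first non-linear order in the kernel of the network. Unless the linear model carries no signal, the equivalence fails when $n\ge\alpha n_*$, however small the constant $\alpha>0$. For proportional widths it therefore holds if and only if $n=o(d^2)$. The same threshold governs the optimal generalization error.
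\end{abstract}

\section{Introduction}

A deep neural network computes a strongly non-linear function. Yet a learner who sees too few of its input-output pairs may be unable to use anything but its linear part. We ask how many examples are needed to do better. We work in the teacher-student scenario, with Gaussian weights and inputs, and with a Bayes-optimal student who knows the architecture and the prior. The answer then limits every learning algorithm.

Two ends of the range of architectures are well understood. The mutual information and optimal error are known for the Generalized Linear Model (GLM) \cite{glm} and for networks with boundedly many hidden units \cite{committee}. Infinitely wide networks are described by kernels \cite{daniely,ntk}, and kernel regression in dimension $d$ needs about $d^j$ samples to fit polynomials of degree $j$ \cite{gmmm}.

For widths and sample size all of order $d$, Cui, Krzakala and Zdeborov\'a \cite{cui} conjectured that a deep teacher is equivalent to a GLM in which the non-linearities act as extra noise. This was proved for one hidden layer in \cite{shallow}, and for any depth by Camilli, Tieplova, Bergamin and Barbier \cite{ctbb}. For odd $C^2$ activation and readout functions with bounded derivatives, they bound the difference of the mutual informations per sample by
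\begin{equation}\label{eq:old}
O\Big(\Big(1+\sqrt{\frac n{d_m}}+\frac n{d_m}\Big)\frac1{\sqrt{d_m}}\Big),
\end{equation}
where $d_m$ is the smallest layer size. This vanishes for $n=o(d_m^{3/2})$, which to our knowledge is the largest range proved so far. By counting parameters, they suggest that non-linear behaviour sets in at $n\asymp d^2$.

At that scale, shallow networks with quadratic activation have been solved \cite{maillard,xu}. General activations and depth have been treated by the replica method \cite{replica} and by a heuristic cavity argument \cite{cavity}. These two works predict that neurons with large readout weights are learnt first.

In the present paper we locate the threshold rigorously from both sides. We need neither oddness nor smoothness, so ReLU networks are included, and the widths need not be comparable. We also prove that the laws of the two datasets are close in relative entropy per sample.

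The proof uses no concentration of the free entropy. We reveal all the weights above the first layer, together with one projection of the first layer, and integrate by parts once under the posterior. This produces two terms. One is a Stein kernel, as in \cite{np}. The other is the score of the data, which we bound as in the van Trees inequality \cite{gill}. Both depend only on the gradients of the network at two inputs, with weights drawn from the prior. For the converse we combine a polynomial estimator with a rigorous form of the large-readout mechanism of \cite{replica,cavity}.

\paragraph{Notations.} Vectors and matrices are in bold. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|X\|_q=(\E|X|^q)^{1/q}$. The constants $c,C>0$ depend on the depth, activation and output channel, but never on $n$ or the widths. For a random quantity, $X=\cO(\eta)$ means that $\|X\|_q\le C_q\eta$ for every finite $q$. The quadratic Wasserstein distance is $W_2$, relative entropy is $\KL$, and $\mmse(Y\mid G)=\E(Y-\E[Y\mid G])^2$. The orthonormal Hermite polynomials are $\He_j$, or $\He_\kappa$ for a multi-index $\kappa$. The Hermite component of degree $j$ of a function $\phi$ is $\phi^{[j]}$. For a standard Gaussian vector $\bx$ we put $\bx^s=s\bx+\sqrt{1-s^2}\,\tilde\bx$, with $\tilde\bx$ a fresh copy. Thus $\E[\phi(\bx^s)\mid\bx]=\sum_js^j\phi^{[j]}(\bx)$.

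\section{Definitions and main results}

The model is that of \cite{ctbb}. Fix $L\ge1$. The teacher's weights $\btheta=(\ba,\bW_1,\dots,\bW_L)$, with $\ba\in\R^{d_L}$ and $\bW_\ell\in\R^{d_\ell\times d_{\ell-1}}$, have i.i.d.\ standard Gaussian entries. For $\bx\in\R^{d_0}$ let
\[
\bh_0=\frac{\bx}{\sqrt{d_0}},\qquad \bz_\ell=\bW_\ell\bh_{\ell-1},\qquad \bh_\ell=\frac{\varphi(\bz_\ell)}{\sqrt{d_\ell}},\qquad F(\bx)=\ba\cdot\bh_L .
\]
The dataset $\cD_n=(\bX_\mu,Y_\mu)_{\mu\le n}$ is generated by
\begin{equation}\label{eq:channel}
S_\mu=\rho F(\bX_\mu)+\sqrt\epsilon\,\xi_\mu,\qquad Y_\mu=f(S_\mu;\bA_\mu)+\sqrt\Delta\,Z_\mu .
\end{equation}
Here $\bX_\mu,\xi_\mu,Z_\mu$ are standard Gaussian, the $\bA_\mu$ are identically distributed, and all are independent. The parameters $\rho\in\R$, $\epsilon\ge0$, $\Delta>0$ are fixed. We denote by $P_{out}(\cdot\mid s)$ the density of $Y_\mu$ given $S_\mu=s$, and by $(\bx,Y)$ a fresh test sample.

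Throughout, \emph{$\varphi$ is Lipschitz and not affine, and $|f(0;\bA)|$ and the Lipschitz constant of $f(\cdot;\bA)$ are bounded uniformly in $\bA$.}

The kernels of the network are $K_0(s)=s$ and $K_\ell(s)=\E\varphi(Z)\varphi(Z')$, where $(Z,Z')$ is centred Gaussian with variances $\sigma_{\ell-1}:=K_{\ell-1}(1)$ and covariance $K_{\ell-1}(s)$. By Mehler's formula, each step composes $K_{\ell-1}$ with a non-affine power series with non-negative coefficients. Hence $K_\ell(s)=\sum_jk_{\ell,j}s^j$ with $k_{\ell,j}\ge0$. Write $K=K_L$ and $k_j=k_{L,j}$, and set
\begin{gather*}
\gamma=\sum_{j\ge2}k_j>0,\qquad p=\min\{j\ge2:k_j>0\},\\
d_h=\min_{1\le\ell\le L}d_\ell,\qquad d_m=\min\{d_0,d_h\},\qquad n_*=\min\{d_0d_h,\;d_0^{\,p}\}.
\end{gather*}
For example, $p=2$ for ReLU and $p=3$ for $\tanh$, and $k_1>0$ in both cases. We always have $d_0d_m\le n_*\le d_0d_m^{\,p-1}$. If all layer sizes are of order $d$, then $n_*\asymp d^2$.

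The equivalent GLM has standard Gaussian parameters $V=(b,\bv)\in\R\times\R^{d_0}$. Its variables $S^0_\mu,Y^0_\mu$ and its dataset $\cD_n^0$ are defined by \eqref{eq:channel}, with $F(\bX_\mu)$ replaced by
\[
M(\bX_\mu)+\sqrt\gamma\,\zeta_\mu,\qquad\text{where}\quad M(\bx)=\sqrt{k_0}\,b+\sqrt{k_1}\,\frac{\bv\cdot\bx}{\sqrt{d_0}}
\]
and the $\zeta_\mu$ are independent standard Gaussians. The intercept accounts for non-centred activations. We compare
\[
I_n^{(L)}=I(\btheta,\bxi;\cD_n)\qquad\text{and}\qquad I_n^{(0)}=I(V,\boldsymbol\zeta,\bxi;\cD_n^0).
\]
Each is the mutual information between the arguments of $P_{out}$ and the responses, given the inputs.

\begin{theorem}[Reduction to a linear model]\label{thm:main}
For all $n\ge1$ and all widths,
\[
\frac1n\big|I_n^{(L)}-I_n^{(0)}\big|\le C\Big(\frac{\log^{L+3}(e+n/d_0)}{\sqrt{d_m}}+\frac n{n_*}\Big).
\]
In particular, the left-hand side tends to $0$ whenever $d_m\to\infty$ and $n=o(n_*)$.
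\end{theorem}

The main ingredient describes the posterior directly. Given its linear part, the output of the teacher at a new input still looks like Gaussian noise after $o(n_*)$ observations. Put
\[
\delta_n=\frac1{d_m}+\frac n{n_*}.
\]

\begin{theorem}[Posterior Gaussian equivalence]\label{thm:post}
There is a standard Gaussian vector $V=(b,\bv)$, determined by $\btheta$ and independent auxiliary randomness, such that for all $n\ge0$ and all widths
\begin{gather}
\E\,W_2^2\Big(\Law\big(F(\bx)\mid\bx,\cD_n,V\big),\ \cN(M(\bx),\gamma)\Big)\le C\delta_n,\label{eq:W2}\\
\KL_n:=\KL\big(\Law(V,\cD_n)\,\big\|\,\Law(V,\cD_n^0)\big)\le Cn\delta_n.\label{eq:KL}
\end{gather}
\end{theorem}

In the proportional regime $\KL_n$ is bounded. So any property of the dataset that holds with probability tending to one for the GLM also does so for the deep teacher. For a non-constant affine $\varphi$ both theorems hold with $n_*=\infty$, because the remainder $R$ in Section~\ref{sec:post} is then zero.

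For odd $\varphi$, let $\rho_\ell=\E\varphi'(\sqrt{\sigma_{\ell-1}}Z)$ with $Z\sim\cN(0,1)$, and $\epsilon_\ell=\sigma_\ell-\sigma_{\ell-1}\rho_\ell^2$. Then $k_0=0$, $k_1=\prod_\ell\rho_\ell^2$ and $\gamma=\sigma_L-k_1$, so our GLM is the one of \cite{ctbb}. It is unchanged if we delete the last hidden layer and replace $(\rho,\epsilon)$ by $(\rho\rho_L,\rho^2\epsilon_L+\epsilon)$. Let $I_n^{(L-1)}$ be the mutual information of this shorter network. Applying Theorem~\ref{thm:main} to both networks improves the bound \eqref{eq:old} of \cite[Theorem 1]{ctbb}.

\begin{corollary}[Layer reduction]
If $\varphi$ is odd, then
\[
\frac1n\big|I_n^{(L)}-I_n^{(L-1)}\big|\le C\Big(\frac{\log^{L+3}(e+n/d_m)}{\sqrt{d_m}}+\frac n{d_m^2}\Big).
\]
\end{corollary}

The range in Theorem~\ref{thm:main} cannot be enlarged.

\begin{theorem}[Sharpness]\label{thm:sharp}
Suppose that $\rho^2k_1>0$ and that $s\mapsto P_{out}(\cdot\mid s)$ is not constant. If $d_m\to\infty$ and $n\ge\alpha n_*$ for a fixed $\alpha\in(0,1]$, then
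\begin{equation}\label{eq:gap}
\liminf\frac1n\big(I_n^{(0)}-I_n^{(L)}\big)\ge e^{-C/\alpha}.
\end{equation}
Hence, as $d_m\to\infty$, we have $I_n^{(L)}-I_n^{(0)}=o(n)$ if and only if $n=o(n_*)$. Moreover, for $d_m\ge C$ and $2\le n\le d_0^{\,p}$,
\begin{equation}\label{eq:gap2}
\frac1n\big(I_n^{(0)}-I_n^{(L)}\big)\ge c\,\frac n{d_0^{\,p}}-C\,\frac{\log^{L+3}(e+n/d_0)}{\sqrt{d_m}}.
\end{equation}
\end{theorem}

For instance, for a ReLU network with layer sizes of order $d$, the difference per sample is of order exactly $n/d^2$ when $d^{3/2}\log^{L+3}d\ll n\le d^2$.

Finally, let $\cE_n^{(L)}=\mmse(Y\mid\bx,\cD_n)$ and $\cE_n^{(0)}=\mmse(Y^0\mid\bx,\cD^0_n)$ be the optimal generalization errors. Let $\cE_\infty=\mmse(Y^0\mid\bx,V)$ be the error in the GLM with known parameters.

\begin{theorem}[Generalization error]\label{thm:gen}
Let $d_m\to\infty$.
\begin{enumerate}
\item[(i)] If $1\le n=o(n_*)$ and $n'=\lceil(1+t)n\rceil$ for a fixed $t>0$, then $\cE^{(0)}_{n'}\le\cE_n^{(L)}+o(1)$ and $\cE^{(L)}_{n'}\le\cE_n^{(0)}+o(1)$.
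\item[(ii)] If $n=o(n_*)$ and $n/d_0\to\infty$, then $\cE_n^{(L)}$ and $\cE_n^{(0)}$ both equal $\cE_\infty+o(1)$.
\item[(iii)] If $\rho^2k_1>0$, $s\mapsto\E f(s;\bA)$ is not constant, and $n\ge\alpha n_*$ for a fixed $\alpha\in(0,1]$, then $\liminf(\cE_n^{(0)}-\cE_n^{(L)})\ge e^{-C/\alpha}$.
\end{enumerate}
\end{theorem}

For $n\asymp d_0$, part (i) shows that the two errors have the same limit at every continuity point of the limiting learning curve of the GLM.

\section{Outline of the proofs}

We derive the theorems from auxiliary results that are proved in the appendices.

\subsection{Proof of Theorem \ref{thm:post}}\label{sec:post}

Write $F(\bx)=H(\bW_1\bx/\sqrt{d_0})$. The function $H:\R^{d_1}\to\R$ depends only on $\ba,\bW_2,\dots,\bW_L$, and conditioning on $H$ will mean conditioning on these weights. Suppose that $(\bz,\bz')$ is independent of $H$ and that the pairs $(z_i,z_i')$ are i.i.d.\ centred Gaussian with covariance
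\[
\Sigma(r,s)=\begin{pmatrix}1&rs\\ rs&r^2\end{pmatrix}.
\]
Lemmas~\ref{lem:two} and \ref{lem:flat} give a deterministic function $\dot K$ such that
\begin{equation}\label{eq:grad}
\nabla H(\bz)\cdot\nabla H(\bz')=\dot K(r,s)+\cO(d_h^{-1/2}),\qquad|\dot K(r,s)-\dot K(r,0)|\le C|s|^{p-1},
\end{equation}
uniformly on $\{\frac12\le r\le2,\ |s|\le\frac12\}\cup\{r=1,\ 0\le s<1\}$. Also $\dot K(1,s)=K'(s)$, and $\dot K(r,0)=0$ if $k_1=0$.

\paragraph{Step 1: the linear part.} For standard Gaussian $\bz$ in place of $\bz_1$, let $\bar\bh=\E_\bz\bh_L$. Let $\bu=\E_\bz\nabla H(\bz)$ if $k_1>0$, and $\bu=0$ if $k_1=0$. Put $\be=\bu/|\bu|$, with $\be=0$ if $\bu=0$. Define
\[
b=\frac{\ba\cdot\bar\bh}{|\bar\bh|},\qquad\bv=\bW_1^\intercal\be,\qquad R(\bz)=H(\bz)-\ba\cdot\bar\bh-\bu\cdot\bz .
\]
If $\bar\bh=0$ or $\bu=0$, take for $b$ or $\bv$ an independent standard Gaussian, which we append to $\btheta$. Since $\bar\bh$ is independent of $\ba$, and $(H,b)$ is independent of $\bW_1$, the vector $V=(b,\bv)$ is standard Gaussian. Note that $\E_\bz R=0$.

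Averaging \eqref{eq:grad} at $s=0$ over one or both arguments gives, for $\frac12\le r\le 2$,
\begin{equation}\label{eq:u}
\bu\cdot\nabla H(r\bz)=\dot K(r,0)+\cO(d_h^{-1/2}),\quad|\bu|=\sqrt{k_1}+\cO(d_h^{-1/2}),\quad\be\cdot\nabla R(\bz)=\cO(d_h^{-1/2}).
\end{equation}
All three are trivial if $k_1=0$. Otherwise the third follows from the first two, because $\sqrt{k_1}\,|\be\cdot\nabla R|\le|\bu\cdot\nabla R|+\big||\bu|-\sqrt{k_1}\big|\,|\nabla R|$ and $\nabla R=\cO(1)$.

Lemma~\ref{lem:two} also gives $|\bar\bh|^2=k_0+\cO(d_h^{-1/2})$ and $\E|\bar\bh|^2=k_0+O(d_h^{-1})$. Using the first if $k_0>0$ and the second if $k_0=0$, we get $\E(|\bar\bh|-\sqrt{k_0})^2\le C/d_h$.

From now on let $\hat\bx=\bx/|\bx|$ and $\bz=\bW_1\hat\bx$. This vector is standard Gaussian and independent of $(H,\bx)$. We have
\[
F(\bx)=H\big(|\bx|\bz/\sqrt{d_0}\big),\qquad H(\bz)=|\bar\bh|\,b+|\bu|\,\bv\cdot\hat\bx+R(\bz).
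\]
Since $|\bx|/\sqrt{d_0}=1+\cO(d_0^{-1/2})$, Lemma~\ref{lem:mom}(ii) and the estimates above yield
\begin{equation}\label{eq:FMR}
\|F(\bx)-M(\bx)-R(\bz)\|_2^2\le C/d_m .
\end{equation}

\paragraph{Step 2: integration by parts under the posterior.} Let $\bP=\bI-\be\be^\intercal$ and
\[
\bT(\bz)=\int_0^1\E[\nabla R(\bz^s)\mid\bz,H]\,ds=\sum_{j\ge1}\frac1j\nabla R^{[j]}(\bz).
\]
Let $\partial^*\bT=\bz\cdot\bT-\operatorname{div}\bT$ be the Gaussian adjoint of the gradient. Then $\partial^*\bT=R$. Put $\Xi_0=R-\partial^*(\bP\bT)$, which is zero if $\be=0$. Otherwise expand $R=\sum_{\kappa\ne0}c_\kappa\He_\kappa$ in orthonormal coordinates whose first axis is $\be$. Then $\Xi_0=\sum_\kappa(\kappa_1/\sum_i\kappa_i)\,c_\kappa\He_\kappa$, so by \eqref{eq:u}
\begin{equation}\label{eq:Xi0}
\E\,\Xi_0^2\le\E\sum_\kappa\kappa_1c_\kappa^2=\E(\be\cdot\nabla R)^2\le C/d_h .
\end{equation}

Let $\mathcal F$ be generated by $H$, $V$, $\bx$ and $(\bX_\mu,\xi_\mu,\bA_\mu,Y_\mu)_{\mu\le n}$. Condition on $\mathcal F$ and on $\bW_1(\bI-\hat\bx\hat\bx^\intercal)$. The only remaining unknown is $\bP\bz$. Its density with respect to the standard Gaussian measure on the range of $\bP$ is proportional to
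\[
\mathcal L=\prod_{\mu\le n}\exp\Big(-\frac{(Y_\mu-f(S_\mu;\bA_\mu))^2}{2\Delta}\Big).
\]
With $\by_\mu=\bW_1\bX_\mu/\sqrt{d_0}$, we have $\nabla_\bz F(\bX_\mu)=(\hat\bx\cdot\bX_\mu/\sqrt{d_0})\,\nabla H(\by_\mu)$. For $\psi\in C_c^\infty(\R)$, the function $\psi(R)\mathcal L$ is bounded and Lipschitz in $\bz$. Integrate it by parts against $\partial^*(\bP\bT)$, which involves only derivatives in the range of $\bP$. This gives
\begin{equation}\label{eq:ibp}
\E[R\,\psi(R)\mid\mathcal F]=\E[\Gamma\psi'(R)+(\Xi_0+\Xi_1)\psi(R)\mid\mathcal F],
\end{equation}
where
\[
\Gamma=\bP\bT(\bz)\cdot\nabla R(\bz),\qquad\Xi_1=\frac\rho{\sqrt\Delta}\sum_{\mu\le n}Z_\mu f'(S_\mu;\bA_\mu)\frac{\hat\bx\cdot\bX_\mu}{\sqrt{d_0}}\;\bP\bT(\bz)\cdot\nabla H(\by_\mu).
\]

\paragraph{Step 3: the two error terms.} We need only unconditional moments, in which the weights follow the prior. By \eqref{eq:grad} with $r=1$ and by \eqref{eq:u},
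\[
\bP\nabla R(\bz^s)\cdot\nabla R(\bz)=K'(s)-k_1+\cO(d_h^{-1/2})
\]
uniformly in $s\in[0,1)$. Since $\int_0^1(K'(s)-k_1)\,ds=\gamma$, we obtain
\begin{equation}\label{eq:Gamma}
\E(\Gamma-\gamma)^2\le C/d_h .
\end{equation}

The $Z_\mu$ are independent of each other and of all the other factors in $\Xi_1$, so the cross terms in $\E\,\Xi_1^2$ vanish. Put $r=|\bX_1|/\sqrt{d_0}$ and $\omega=\hat\bx\cdot\bX_1/|\bX_1|$. By Jensen's inequality,
\[
\E\,\Xi_1^2\le Cn\int_0^1\E\Big[r^2\omega^2\big(\bP\nabla R(\bz^s)\cdot\nabla H(\by_1)\big)^2\Big]ds .
\]
Given the inputs, the pair $(\bz^s,\by_1)$ is independent of $H$ and has i.i.d.\ coordinates with covariance $\Sigma(r,s\omega)$. If $\frac12\le r\le2$ and $|\omega|\le\frac12$, then \eqref{eq:grad} and \eqref{eq:u} give, conditionally on the inputs,
\begin{align*}
\bP\nabla R(\bz^s)\cdot\nabla H(\by_1)&=\nabla H(\bz^s)\cdot\nabla H(\by_1)-\bu\cdot\nabla H(\by_1)-(\be\cdot\nabla R(\bz^s))(\be\cdot\nabla H(\by_1))\\
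&=\dot K(r,s\omega)-\dot K(r,0)+\cO(d_h^{-1/2})=\cO\big(|\omega|^{p-1}+d_h^{-1/2}\big).
\end{align*}
The other inputs have probability at most $Ce^{-cd_0}$, and the gradients are $\cO(1)$ uniformly in the inputs by Lemma~\ref{lem:mom}(iii). As $\E\omega^{2j}\le C_jd_0^{-j}$,
\begin{equation}\label{eq:Xi1}
\E\,\Xi_1^2\le Cn\Big(\frac1{d_0^{\,p}}+\frac1{d_0d_h}\Big)\le\frac{Cn}{n_*}.
\end{equation}
This is where the threshold $n_*$ arises.

\paragraph{Step 4: conclusion.} Apply Lemma~\ref{lem:stein} to \eqref{eq:ibp}, conditionally on $\mathcal F$. Together with \eqref{eq:FMR}, \eqref{eq:Xi0}, \eqref{eq:Gamma} and \eqref{eq:Xi1}, it proves \eqref{eq:W2} with $\mathcal F$ in place of $(\bx,\cD_n,V)$. Convexity of $W_2^2$ then gives \eqref{eq:W2} itself. By the chain rule,
\begin{equation}\label{eq:chain}
\KL_n=\sum_{j=0}^{n-1}\E\,\KL\big(\Law(Y\mid\bx,\cD_j,V)\,\big\|\,\Law(Y^0\mid\bx,V)\big).
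\end{equation}
Each term is at most $C\delta_n$, by the optimal coupling in \eqref{eq:W2}, joint convexity of $\KL$, and Lemma~\ref{lem:out}. This proves \eqref{eq:KL}.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Build both models on the same $V$. Let $\bar P(\cdot\mid M)$ be the density of a GLM response given $M$. Then
\[
I_n^{(L)}=I(V;\cD_n)+n\,\E\log\frac{P_{out}(Y_1\mid S_1)}{\bar P(Y_1\mid M(\bX_1))}-\KL_n,\qquad I_n^{(0)}=I(V;\cD_n^0)+nI(S_1^0;Y_1^0\mid\bX_1,V).
\]
The expectation equals $I(S_1;Y_1\mid\bX_1,V)+\KL_1$. By \eqref{eq:W2} with $n=0$, we can couple $S_1$ and $S^0_1$, given $(\bX_1,V)$, within $Cd_m^{-1/2}$ in $L^2$. Apply Lemma~\ref{lem:cont} with $G=(\bX_1,V)$, $U=(S_1^0,S_1)$ and $q=2$. As $\KL_1\le C/d_m$, we find
\begin{equation}\label{eq:decomp}
\frac{I_n^{(0)}-I_n^{(L)}}n=\frac{\KL_n}n+D_n+O(d_m^{-1/2}),\qquad D_n:=\frac{I(V;\cD_n^0)-I(V;\cD_n)}n .
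\end{equation}
Let $\iota_n=(d_0/n)\log(1+n/d_0)$. In view of \eqref{eq:KL}, it suffices to prove
\begin{equation}\label{eq:Dn}
|D_n|\le C\min\Big\{\iota_n,\ \frac{\log^{L+3}(e+n/d_0)}{\sqrt{d_m}}\Big\}.
\end{equation}

The first bound follows from Lemma~\ref{lem:param}. For the second we replace the responses one at a time, as in Lindeberg's method \cite{km}. Let $G_j$ consist of all inputs, the network responses $(Y_\mu)_{\mu<j}$ and the GLM responses $(Y^0_\mu)_{\mu>j}$. Telescoping gives
\[
nD_n=\sum_{j=1}^n\big(I(V;Y_j^0\mid G_j)-I(V;Y_j\mid G_j)\big).
\]
Given $V$, the GLM samples are i.i.d.\ and independent of the teacher and of the other samples. This has two consequences. First, \eqref{eq:W2} couples $S_j$ and $S_j^0$, given $(G_j,V)$, within $C\sqrt{\delta_n}$ in $L^2$. Second, deleting other samples from $G_j$ can only increase $I(V;Y^0_j\mid G_j)$. With $m=n-j+1$, this quantity is therefore at most $I(V;\cD_m^0)/m\le Cn\iota_n/m$. Since $\sum_{m\le n}\sqrt{n/m}\le2n$, Lemma~\ref{lem:cont} with $U=V$ gives
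\[
|D_n|\le Cq^{L+2}\sqrt{\delta_n}\,(\iota_n+\delta_n)^{(1-1/q)/2}\qquad\text{for all }q\ge2 .
\]
Put $N=1+n/d_0$ and $q=2+\log N$. Then $1/N\le\iota_n\le q/N$, so $\iota_n^{-1/q}\le e$. If $\delta_n\le\iota_n$, we deduce $|D_n|\le Cq^{L+2}\sqrt{\delta_n\iota_n}$. If $\delta_n>\iota_n$, the same bound follows from $|D_n|\le C\iota_n$. Finally, $n_*\ge d_0d_m$ gives $\delta_n\le N/d_m$, so $\delta_n\iota_n\le q/d_m$. This proves \eqref{eq:Dn}.

The last sentence of the theorem follows because $n\le n_*$ implies $n/d_0\le d_m^{\,p-1}$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Fix a Lipschitz function $\psi$ of the response. Let
\begin{gather*}
\Psi(t)=\E[\psi(Y)\mid F(\bx)=t],\qquad\bar\Psi(m)=\E\Psi(m+\sqrt\gamma\,\zeta),\\
\Pi_n=\E\Big(\E\big[\psi(Y)-\bar\Psi(M(\bx))\,\big|\,\bx,\cD_n,V\big]\Big)^2 ,
\end{gather*}
with $\zeta\sim\cN(0,1)$. Both $\Psi$ and $\bar\Psi$ are Lipschitz, and $\bar\Psi$ is smooth. The quantity $\Pi_n$ measures what the data predict beyond the linear part. It is non-decreasing in $n$, and $\Pi_n\le C\delta_n$ by \eqref{eq:W2}. Appendix~\ref{app:learn} proves the following lower bounds, with constants that also depend on $\psi$.

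\begin{proposition}[Learning the non-linear part]\label{prop:learn}
Suppose that $k_1>0$ and $\bar\Psi$ is not constant.
\begin{enumerate}
\item[(a)] For $d_m\ge C$ and all $n$, we have $\Pi_n\ge c\min\{1,n/d_0^{\,p}\}$.
\item[(b)] If $d_m\to\infty$ and $n\ge\alpha d_0d_h$ for a fixed $\alpha\in(0,1]$, then $\liminf\Pi_n\ge e^{-C/\alpha}$.
\end{enumerate}
\end{proposition}

Choose a bounded Lipschitz $\psi$ such that $\int\psi(y)P_{out}(y\mid s)\,dy$ is not constant in $s$. Gaussian convolution is injective and $\rho\ne0$, so $\bar\Psi$ is not constant. Pinsker's inequality in \eqref{eq:chain} gives
\[
\KL_n\ge c\sum_{j<n}\Pi_j\ge\frac{cn}2\,\Pi_{\lfloor n/2\rfloor}.
\]
Now \eqref{eq:gap2} follows from (a), \eqref{eq:decomp} and \eqref{eq:Dn}. If $n\ge\alpha n_*$, then $n/d_0\ge\alpha d_m\to\infty$, so $|D_n|\le C\iota_n\to0$. To get \eqref{eq:gap}, apply (a) along the subsequence where $n_*=d_0^{\,p}$, and (b) along the one where $n_*=d_0d_h$.\qed

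\subsection{Proof of Theorem \ref{thm:gen}}

\emph{Parts (ii) and (iii).} Take $\psi(y)=y$. By orthogonality, and by \eqref{eq:W2} with no training data,
\[
\mmse(Y\mid\bx,\cD_j,V)=\E\big(Y-\bar\Psi(M(\bx))\big)^2-\Pi_j=\cE_\infty-\Pi_j+O(d_m^{-1/2}).
\]
We remove the conditioning on $V$ by an excess-risk argument in the style of \cite{xr}. By Lemma~\ref{lem:param} and the chain rule, there is $j$ with $\lfloor n/2\rfloor\le j<n$ such that $G=(\bx,\cD_j)$ satisfies $I(V;Y\mid G)\le C\iota_n$. Compare the law of $(G,V,Y)$ with the law under which $V$ and $Y$ are conditionally independent given $G$. Inequality \eqref{eq:hell}, for the function $Y\,\E[Y\mid G,V]$, gives
\[
\mmse(Y\mid G)-\mmse(Y\mid G,V)\le2\sqrt{I(V;Y\mid G)\,\E Y^4}\le C\sqrt{\iota_n}.
\]
Since $\mmse(Y\mid\bx,\cD_n,V)\le\cE^{(L)}_n\le\cE^{(L)}_j$, it follows that
\[
\cE_\infty-\Pi_n-Cd_m^{-1/2}\le\cE_n^{(L)}\le\cE_\infty-\Pi_{\lfloor n/2\rfloor}+Cd_m^{-1/2}+C\sqrt{\iota_n}.
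\]
The same argument gives $\cE_\infty\le\cE_n^{(0)}\le\cE_\infty+C\sqrt{\iota_n}$. Part (ii) now follows from $\Pi_n\le C\delta_n$, and part (iii) from Proposition~\ref{prop:learn}.

\emph{Part (i).} We add weak side observations, as in \cite{glm}. Fix $\lambda\in(0,1)$. In both models append $n'-n$ samples with responses $\tilde Y_\mu=\sqrt\lambda\,Y_\mu+Z_\mu'$, where the $Z'_\mu$ are fresh standard Gaussians. This channel is again of the form \eqref{eq:channel}, and the proof of \eqref{eq:W2} is unchanged when the data use two channels.

Replace the responses one at a time as in Section~\ref{sec:main}. In the chain rule for the total mutual information, only the term for the $j$-th response given $G_j$ changes. By Lemma~\ref{lem:cont} with $U=(S_j^0,S_j)$, it changes by at most $C\sqrt{\delta_{n'}}$. So the appended samples add the same information in both models, up to $o(n)$.

An appended sample adds $I(S;\tilde Y\mid G)=I(Y;\tilde Y\mid G)-I(Y;\tilde Y\mid S)$, where $G$ contains the inputs and the earlier responses. For a real variable $Y$ with finite fourth moment, the first two $\lambda$-derivatives of $I(Y;\tilde Y)$ are $\frac12\E\operatorname{Var}(Y\mid\tilde Y)$ and $-\frac12\E[\operatorname{Var}(Y\mid\tilde Y)^2]$ \cite{guo}. Therefore
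\[
I(S;\tilde Y\mid G)=\frac\lambda2\big(\mmse(Y\mid G)-\mmse(Y\mid S)\big)+O(\lambda^2).
\]
In each model $\mmse(Y\mid G)$ lies between $\cE_{n'}$ and $\cE_n$. Also $\mmse(Y\mid S)=\Delta+\E\operatorname{Var}_\bA f(S;\bA)$ has the same limit in both. The two inequalities follow up to $O(\lambda)+o(1)$, and we let $\lambda\to0$.\qed

\section{Conclusion and perspectives}

A deep teacher with a non-trivial linear part reduces to a GLM exactly when $n=o(\min\{d_0d_h,d_0^{\,p}\})$. The two scales correspond to two ways of beating the linear model: learning neurons of the narrowest hidden layer, and fitting a polynomial of degree $p$. For proportional widths this confirms the scale $d^2$ suggested in \cite{ctbb}. For unequal widths the threshold can be far smaller than the number of parameters.

Three questions are not settled here. We do not know the optimal form of the first term in Theorem~\ref{thm:main}. When $k_1=0$ we prove the reduction but no converse. Finally, for odd activations, proportional widths and $n\sim\alpha d^2$ with $\alpha$ small, our bounds leave the gap per sample between $e^{-C/\alpha}$ and $C\alpha$. The predictions of \cite{replica,cavity} suggest that the lower bound has the right form.

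\appendix

\section{An approximate Stein identity}

The next lemma combines the transport arguments of \cite{ov} and \cite{lnp}.

\begin{lemma}\label{lem:stein}
Let $R,\Gamma,\Xi\in L^2$ satisfy $\E[R\psi(R)]=\E[\Gamma\psi'(R)+\Xi\psi(R)]$ for all $\psi\in C_c^\infty(\R)$. Then
\[
W_2(\Law(R),\cN(0,\gamma))\le\|\Xi\|_2+\gamma^{-1/2}\|\Gamma-\gamma\|_2 .
\]
\end{lemma}
\begin{proof}
Let $R_t=R\cos t+\sqrt\gamma\,Z\sin t$ for $t\in[0,\pi/2]$, with $Z$ an independent standard Gaussian, and let $\chi\in C_c^\infty$. The hypothesis, followed by integration by parts in $Z$, gives
\[
\E[R\chi'(R_t)]=\frac{\cos t}{\sqrt\gamma\sin t}\,\E[\Gamma Z\chi'(R_t)]+\E[\Xi\chi'(R_t)].
\]
Hence $\frac d{dt}\E\chi(R_t)=\E[\chi'(R_t)w_t(R_t)]$, where $w_t(R_t)=\E[\gamma^{-1/2}(\gamma-\Gamma)Z\cos t-\Xi\sin t\mid R_t]$. A weakly continuous curve of laws that solves this continuity equation has $W_2$-length at most $\int\|w_t(R_t)\|_2\,dt$ \cite[Theorem 8.3.1]{ags}. Here $\|w_t(R_t)\|_2\le\gamma^{-1/2}\|\Gamma-\gamma\|_2\cos t+\|\Xi\|_2\sin t$, and we integrate.
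\end{proof}

\section{Bounds for post-activations and gradients}

In Lemmas~\ref{lem:mom}--\ref{lem:flat}, unless an input $\bx$ is displayed, we start the network from $\bz_1=\bz$. Put $\bW_{L+1}=\ba^\intercal$ and $d_{L+1}=1$. Define the back-propagated vectors
\[
\bg_{L+1}=1,\qquad\bg_\ell=d_\ell^{-1/2}\,\varphi'(\bz_\ell)\circ\bW_{\ell+1}^\intercal\bg_{\ell+1},
\]
where $\circ$ is the entrywise product. We fix bounded Borel versions of $\varphi'$ and $f'$. The gradient of a real Lipschitz function vanishes almost everywhere on the preimage of a null set. So the usual chain rule holds almost everywhere, in the inputs and in the weights. In particular $\nabla H=\bg_1$.

\begin{lemma}[Moment bounds]\label{lem:mom}\leavevmode
\begin{enumerate}
\item[(i)] $\bh_\ell(\bx)=\cO(1)$, and $\|F(\bx)\|_q\le Cq^{(L+2)/2}$ for $q\ge2$.
\item[(ii)] For deterministic $\bz,\bz'$, we have $\E(H(\bz)-H(\bz'))^2\le C|\bz-\bz'|^2/d_1$.
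\item[(iii)] If $(\by,\bz_\ell)$ is independent of $(\bW_j)_{j>\ell}$, then $\|\bg_\ell\cdot\by\|_q\le C_q\|\by\|_q/\sqrt{d_\ell}$. Also $\bg_\ell=\cO(1)$ uniformly in $\bz$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\bw$ is independent of $\bW_j$, then $\bW_j\bw$ has the law of $|\bw|$ times an independent standard Gaussian vector. Thus $\|\bW_j\bw\|_q\le C\sqrt{qd_j}\,\|\bw\|_q$. Apply this layer by layer, using that $\varphi$ is Lipschitz. For (i), apply it to $\bh_\ell$, starting from $\|\bh_0\|_q\le C\sqrt q$. For (ii), apply it to $\bh_\ell-\bh_\ell'$. For (iii), apply it to the recursion $\by_\ell=\by$, $\by_{j+1}=\bW_{j+1}(\varphi'(\bz_j)\circ\by_j)/\sqrt{d_j}$, which ends at $\by_{L+1}=\bg_\ell\cdot\by$. An independent standard Gaussian $\by$ gives the last claim.
\end{proof}

The next lemma is a form of the concentration of the neural tangent kernel \cite{ntk,arora}. We need it for Lipschitz $\varphi$ and uniformly as the two inputs merge, so we give a proof. For $\mathbf Z\sim\cN(0,\Sigma)$ in $\R^2$, put
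\[
\cT(\Sigma)=\E\varphi(\mathbf Z)\varphi(\mathbf Z)^\intercal,\qquad\dot\cT(\Sigma)=\E\varphi'(\mathbf Z)\varphi'(\mathbf Z)^\intercal .
\]
Both maps are smooth on positive definite matrices, as one sees by differentiating the Gaussian density. The map $\cT$ preserves positive definiteness because $\varphi$ is not constant.

\begin{lemma}[Two inputs]\label{lem:two}
Let $\Sigma_0$ range over a compact set of positive definite matrices, or over $\{\Sigma(1,s):0\le s<1\}$. Let $\Sigma_\ell=\cT(\Sigma_{\ell-1})$. Let $(\bz,\bz')$ be independent of $H$, with i.i.d.\ $\cN(0,\Sigma_0)$ coordinates. Then, uniformly in $\Sigma_0$ and for $1\le\ell\le L$,
\begin{align}
\hat\Sigma_\ell:=\Gram(\bh_\ell,\bh_\ell')&=\Sigma_\ell+\cO(d_h^{-1/2}),\label{eq:fw}\\
\Gram(\bg_\ell,\bg_\ell')&=\dot\cT(\Sigma_{\ell-1})\circ\dots\circ\dot\cT(\Sigma_{L-1})+\cO(d_h^{-1/2}).\label{eq:bw}
\end{align}
For $\Sigma_0=\bI$ we also have $\E\hat\Sigma_\ell=\Sigma_\ell+O(d_h^{-1})$.
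\end{lemma}
\begin{proof}
\emph{Forward pass.} First, $\Sigma_\ell^{-1/2}\varphi(\mathbf Z)=\cO(1)$ uniformly for $\mathbf Z\sim\cN(0,\Sigma_{\ell-1})$. On a compact set this is clear. For the second family, the coordinates of this vector in the eigenbasis of $\Sigma_\ell$ are
\[
\frac{\varphi(Z_1)\pm\varphi(Z_2)}{\sqrt{2(\sigma_\ell\pm K_\ell(s))}} .
\]
Here $K_\ell(s)\ge0$ and $\sigma_\ell-K_\ell(s)\asymp1-s$. The lower bound holds by convexity of $K_\ell$, and the upper bound by induction since $\varphi$ is Lipschitz. Hence also $\varphi(Z_1)-\varphi(Z_2)=\cO(\sqrt{1-s})$, and the claim follows.

Let $\hat\Sigma_0=\Sigma_0$ and $\eta_\ell=\min\{1,|\Sigma_\ell^{-1/2}\hat\Sigma_\ell\Sigma_\ell^{-1/2}-\bI|\}$. Given the earlier layers, the coordinates of $(\bz_\ell,\bz'_\ell)$ are i.i.d.\ $\cN(0,\hat\Sigma_{\ell-1})$. The $\chi^2$-divergence of $\cN(0,1+t)$ from $\cN(0,1)$ is $(1-t^2)^{-1/2}-1$. So on $\{\eta_{\ell-1}\le\frac12\}$, simultaneous diagonalization and Cauchy--Schwarz give, for every function $\phi$,
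\[
\big|\E_{\hat\Sigma_{\ell-1}}\phi-\E_{\Sigma_{\ell-1}}\phi\big|\le C\eta_{\ell-1}\big(\E_{\Sigma_{\ell-1}}\phi^2\big)^{1/2}.
\]
Apply this to the entries of $\Sigma_\ell^{-1/2}\varphi\varphi^\intercal\Sigma_\ell^{-1/2}$ and to their powers, and use the Marcinkiewicz--Zygmund inequality for the average over the $d_\ell$ coordinates. On $\{\eta_{\ell-1}>\frac12\}$ use $\eta_\ell\le2\eta_{\ell-1}$. We obtain $\|\eta_\ell\|_q\le C_q(\|\eta_{\ell-1}\|_q+d_\ell^{-1/2})$, so $\eta_\ell=\cO(d_h^{-1/2})$. Now $|\hat\Sigma_\ell-\Sigma_\ell|\le C\eta_\ell(1+|\hat\Sigma_\ell|)$, and $\hat\Sigma_\ell=\cO(1)$ as in Lemma~\ref{lem:mom}(i). This proves \eqref{eq:fw}. The same argument for the bounded function $\varphi'\varphi'^\intercal$ gives
\begin{equation}\label{eq:dphi}
d_\ell^{-1}\Gram(\varphi'(\bz_\ell),\varphi'(\bz_\ell'))=\dot\cT(\Sigma_{\ell-1})+\cO(d_h^{-1/2}).
\end{equation}

For the last assertion, note that $\E\hat\Sigma_\ell=\E\cT(\hat\Sigma_{\ell-1})$. The map $\cT$ is smooth near $\Sigma_{\ell-1}$ and has linear growth. Its first-order Taylor remainder is therefore globally bounded by $C|\hat\Sigma_{\ell-1}-\Sigma_{\ell-1}|^2$. Induction and \eqref{eq:fw} finish the argument.

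\emph{Backward pass.} Write $\bW=\bW_{\ell+1}$, let $\bW'$ be an independent copy, and let $\bP$ project onto the span of $\bh_\ell,\bh'_\ell$. The vectors $\bg_{\ell+1},\bg'_{\ell+1}$ depend on $\bW$ only through $\bW\bP$. So $\tilde\bW=\bW(\bI-\bP)+\bW'\bP$ is standard Gaussian and independent of $(\bz_\ell,\bz'_\ell,\bg_{\ell+1},\bg'_{\ell+1})$.

The vector $(\bW-\tilde\bW)^\intercal\bg_{\ell+1}$ lies in the range of $\bP$. Its coordinates in an orthonormal basis $(\be_i)$ of that range are $\bg_{\ell+1}\cdot(\bW-\bW')\be_i$. There are at most two, and they are $\cO(1)$ by Lemma~\ref{lem:mom}(iii). Hence
\[
\bg_\ell=d_\ell^{-1/2}\varphi'(\bz_\ell)\circ\tilde\bW^\intercal\bg_{\ell+1}+\cO(d_\ell^{-1/2}),
\]
and likewise for $\bg'_\ell$. The Marcinkiewicz--Zygmund inequality over the independent columns of $\tilde\bW$ yields
\[
\Gram(\bg_\ell,\bg'_\ell)=d_\ell^{-1}\Gram(\varphi'(\bz_\ell),\varphi'(\bz'_\ell))\circ\Gram(\bg_{\ell+1},\bg'_{\ell+1})+\cO(d_\ell^{-1/2}).
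\]
Downward induction and \eqref{eq:dphi} prove \eqref{eq:bw}.
\end{proof}

We shall use the following fact about sequences of power series. Suppose that the coefficients $c_j$ are bounded in $L^1$, uniformly in $j$ and along the sequence. Then
\begin{equation}\label{eq:coef}
\sum_js^jc_j\to0\text{ in $L^1$ for all }s\in(0,1)\quad\Longrightarrow\quad c_j\to0\text{ in $L^1$ for all }j .
\end{equation}
Indeed, if the earlier coefficients tend to zero, then $\limsup\|c_j\|_1\le Cs/(1-s)$ for every $s$.

\begin{lemma}[The gradient kernel]\label{lem:flat}
Let $\dot K(r,s)$ be the off-diagonal entry of $\dot\cT(\Sigma_0)\circ\dots\circ\dot\cT(\Sigma_{L-1})$ for $\Sigma_0=\Sigma(r,s)$, with $r>0$ and $|s|<1$. Then
\[
\dot K(1,s)=K'(s),\qquad|\dot K(r,0)|\le C\sqrt{k_1},\qquad|\dot K(r,s)-\dot K(r,0)|\le C|s|^{p-1}.
\]
\end{lemma}
\begin{proof}
The Hermite expansion of $\varphi$ gives $\partial\cT_{12}/\partial\Sigma_{12}=\dot\cT_{12}$, and the first identity follows by the chain rule. Next expand both gradients in Hermite polynomials:
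\[
\E\,\nabla H(\bz)\cdot(\nabla H)(r\bz^s)=\sum_js^jc_j(r).
\]
By Cauchy--Schwarz and Lemma~\ref{lem:mom}(iii), $\sum_j|c_j(r)|\le C$ and $c_j(r)^2\le Cc_j(1)$. Since $\dot K$ does not depend on the widths, we may let $d_h\to\infty$. The series then tends to $\dot K(r,s)$ by \eqref{eq:bw}. By \eqref{eq:coef}, $c_j(1)\to(j+1)k_{j+1}$. This limit is $k_1$ for $j=0$ and zero for $1\le j\le p-2$. Both bounds follow.
\end{proof}

\begin{lemma}[Hermite components]\label{lem:herm}
As $d_m\to\infty$, for $0\le\ell\le L$, $j\ge0$ and $t\in[0,1]$,
\[
\bh_\ell(\bx)\cdot\bh_\ell(\bx^t)\to K_\ell(t),\qquad\bh_\ell^{[j]}(\bx)\cdot\bh_\ell(\bx^t)\to k_{\ell,j}t^j,\qquad|\bh_\ell^{[j]}(\bx)|^2\to k_{\ell,j}\qquad\text{in }L^1.
\]
\end{lemma}
\begin{proof}
The Gram matrix of $\bh_0(\bx),\bh_0(\bx^t)$ tends to $\Sigma(1,t)$. So the first limit follows from \eqref{eq:fw}, applied conditionally on the inputs, and Lemma~\ref{lem:mom}(i). For $t=1$, use a diagonal entry. Now apply the first limit to a pair $\bx^s,\bx^t$ built with independent noises, and average over the noise in $\bx^s$. This gives $\sum_js^j\bh_\ell^{[j]}(\bx)\cdot\bh_\ell(\bx^t)\to K_\ell(st)$, and \eqref{eq:coef} proves the second limit. Averaging that limit over the noise in $\bx^t$ and using \eqref{eq:coef} again proves the third.
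\end{proof}

\section{Properties of the output kernel}

Let $P_0,P_1$ be probability measures with densities $p_0,p_1$ and expectations $\E_0,\E_1$. Recall that $\int(\sqrt{p_1}-\sqrt{p_0})^2\le\KL(P_1\|P_0)$. By Cauchy--Schwarz, and by $p_1\le2p_0+2(\sqrt{p_1}-\sqrt{p_0})^2$, respectively,
\begin{align}
|\E_1\phi-\E_0\phi|^2&\le2\,\KL(P_1\|P_0)\,(\E_0\phi^2+\E_1\phi^2),\label{eq:hell}\\
\E_1\phi&\le2\,\E_0\phi+2\,\KL(P_1\|P_0)\qquad\text{if }0\le\phi\le1.\label{eq:hell2}
\end{align}

\begin{lemma}\label{lem:out}
We have $\KL(P_{out}(\cdot\mid s)\,\|\,P_{out}(\cdot\mid s'))\le C(s-s')^2$. If $Y\sim P_{out}(\cdot\mid s)$, $\nu$ is a probability measure and $q\ge1$, then
\[
\Big\|\log\frac{P_{out}(Y\mid s)}{\int P_{out}(Y\mid s')\,\nu(ds')}\Big\|_q\le C\Big(q+\int(s-s')^2\nu(ds')\Big).
\]
\end{lemma}
\begin{proof}
The Gaussian formula at fixed $\bA$ and joint convexity give
\[
\E\frac{P_{out}(Y\mid s)}{P_{out}(Y\mid s')}\le e^{C(s-s')^2}.
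\]
Jensen's inequality yields the first claim. By Markov's inequality, the logarithm of this ratio exceeds $C(s-s')^2+t$ with probability at most $e^{-t}$. Jensen's and Minkowski's inequalities in $\nu$ then bound the positive part in the second claim. The negative part exceeds $t$ with probability at most $e^{-t}$, as for any log-likelihood ratio.
\end{proof}

The next lemma is in the spirit of \cite{pw}, with a gain when the information is small. Its moment hypothesis holds for $S_\mu$ by Lemma~\ref{lem:mom}(i), and clearly for $S_\mu^0$.

\begin{lemma}[Continuity of information]\label{lem:cont}
Let $G,U,S_0,S_1$ be random variables with $\|S_1-S_0\|_2\le\eta$ and $\|S_i\|_q\le Cq^{(L+2)/2}$ for all $q\ge2$. Draw $Y_i\sim P_{out}(\cdot\mid S_i)$ with fresh noise, and let $J_i=I(U;Y_i\mid G)$. Then $J_0\le C$, and for all $q\ge2$
\[
|J_1-J_0|\le Cq^{L+2}\,\eta\,(J_0+\eta^2)^{(1-1/q)/2}.
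\]
\end{lemma}
\begin{proof}
We may assume $\eta=\|S_1-S_0\|_2\le C$. Let $P_i$ be the law of $(G,U,Y_i)$, and let $\imath=\log[p_0(y\mid G,U)/p_0(y\mid G)]$. Then $J_0=\E_0\imath$ and
\[
J_1=\E_1\imath+\KL(P_1\|P_0)-\KL\big(\Law(G,Y_1)\,\|\,\Law(G,Y_0)\big).
\]
By Lemma~\ref{lem:out} and convexity, both relative entropies are at most $C\eta^2$.

Under $P_i$, add and subtract $\log P_{out}(Y_i\mid S_i)$. This writes $\imath$ as a difference of two logarithms as in Lemma~\ref{lem:out}, with $\nu$ a conditional law of $S_0$. Therefore
\[
\|\imath\|_{L^{2q}(P_i)}\le C\big(q+\|S_0\|_{4q}^2+\|S_1\|_{4q}^2\big)\le Cq^{L+2},
\]
and in particular $J_0\le C$. Since $\E_0e^{-\imath}=1$, we have $J_0=\E_0(\imath+e^{-\imath}-1)\ge c\,\E_0\min\{\imath^2,1\}$. By \eqref{eq:hell2}, $\E_i\min\{\imath^2,1\}\le C(J_0+\eta^2)$ for $i=0,1$. Apply H\"older's inequality to $\imath^2\le\min\{\imath^2,1\}^{1-1/q}\max\{\imath^2,1\}$ to get
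\[
\E_i\imath^2\le Cq^{2L+4}(J_0+\eta^2)^{1-1/q}.
\]
Now \eqref{eq:hell} bounds $|\E_1\imath-\E_0\imath|$ as required. The term $C\eta^2$ is absorbed because $\eta\le C$.
\end{proof}

\begin{lemma}[Information about the linear part]\label{lem:param}
Both $I(V;\cD_n)$ and $I(V;\cD_n^0)$ are at most $Cd_0\log(1+n/d_0)$.
\end{lemma}
\begin{proof}
Suppose that the weights are parametrized by independent variables $(\vartheta,\vartheta^c)$, where $\vartheta$ is standard Gaussian of dimension at most $d_0+1$ and $\E|\nabla_\vartheta F(\bx)|^2\le C$. The Hermite expansion in $\vartheta$ shows that replacing $\vartheta$ by $\vartheta^s$ changes $F(\bx)$ by at most $C(1-s)$ in mean square. Use the data law with parameter $\vartheta^s$ as a reference measure, and apply Lemma~\ref{lem:out}:
\[
I(\vartheta;\cD_n\mid\vartheta^c)\le I(\vartheta;\vartheta^s)+I(\vartheta;\cD_n\mid\vartheta^s,\vartheta^c)\le\frac{d_0+1}2\log\frac1{1-s^2}+Cn(1-s).
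\]
The choice $1-s^2=d_0/(n+d_0)$ bounds this by $Cd_0\log(1+n/d_0)$.

We use this twice. For $\vartheta=b$, the other parameters are the hidden weights and the component of $\ba$ orthogonal to $\bar\bh$, and $|\nabla_bF|\le|\bh_L|$. For $\vartheta=\bv$, they are $(H,b,(\bI-\be\be^\intercal)\bW_1)$, and $|\nabla_\bv F|\le|\bg_1||\bh_0|$. By independence, the two bounds dominate $I(b;\cD_n)$ and $I(\bv;\cD_n\mid b)$, whose sum is $I(V;\cD_n)$. For the GLM take $\vartheta=V$, with $M$ in place of $F$.
\end{proof}

\section{Details for the proof of Theorem \ref{thm:sharp}}\label{app:learn}

We prove Proposition~\ref{prop:learn}. Limits are taken as $d_m\to\infty$, and $F,M$ are evaluated at $\bx$. Define
\[
\varrho=\bar\Psi'(M)\big(\psi(Y)-\bar\Psi(M)\big),\qquad\phi(\bx)=\E[\varrho\mid\btheta,\bx]=\bar\Psi'(M)\big(\Psi(F)-\bar\Psi(M)\big).
\]
Since $\bar\Psi'$ is bounded, we have $\varrho=\cO(1)$ and
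\begin{equation}\label{eq:rho}
\big\|\E[\varrho\mid\bx,\cD_n,V]\big\|_2\le C\sqrt{\Pi_n}.
\end{equation}
Let $M_\infty\sim\cN(0,k_0+k_1)$. The hypotheses give $\tau:=\E\bar\Psi'(M_\infty)^2>0$. For $t\in[0,1]$ write $F_t=\E[F(\bx^t)\mid\btheta,\bx]$, so that $F_1=F$. The following lemma converts correlation with the non-linear part of $F$ into correlation with $\phi$.

\begin{lemma}\label{lem:transfer}
Let $Q$ be bounded in $L^2$. Suppose that there are random variables $\Gamma_t$ such that, for all $s\in(0,1)$ and all bounded $C^1$ functions $\chi$ with bounded gradient,
\[
\E[Q\,\chi(F_0,F_s,F_1)]=\E[(\Gamma_0,\Gamma_s,\Gamma_1)\cdot\nabla\chi(F_0,F_s,F_1)].
\]
Suppose also that $\Gamma_t\to\Lambda t^j$ in $L^1$ for each $t\in[0,1]$, where $\Lambda\in\R$ and $j\ge2$. Then $\E[Q\phi]\to\Lambda\tau$.
\end{lemma}
\begin{proof}
By \eqref{eq:W2} with $n=0$, the pair $(F,M)$ converges in law to $(M_\infty+\sqrt\gamma\zeta,M_\infty)$, with $\zeta$ an independent standard Gaussian, and $\E(F-M)^2\to\gamma$. By Lemma~\ref{lem:herm}, also $\E(F-F^{[0]}-F^{[1]})^2\to\gamma$. As $M$ is affine in $\bx$, Pythagoras' theorem gives $\|M-F^{[0]}-F^{[1]}\|_2\to0$. Hence $M_s:=F_0+(F_s-F_0)/s$ satisfies $\|M-M_s\|_2\le Cs+o(1)$.

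For $\Phi\in C_c^2(\R^2)$, the hypothesis gives
\[
\E[Q\,\Phi(F,M_s)]=\Lambda\,\E\,\partial_1\Phi(F,M_s)+\Lambda s^{j-1}\,\E\,\partial_2\Phi(F,M_s)+o(1).
\]
Let $d_m\to\infty$ and then $s\to0$. After integrating by parts in $\zeta$, we get
\[
\E[Q\,\Phi(F,M)]\to\Lambda\gamma^{-1/2}\,\E[\zeta\,\Phi(M_\infty+\sqrt\gamma\zeta,M_\infty)].
\]
Since $(F,M)=\cO(1)$ and $Q$ is bounded in $L^2$, this extends to continuous $\Phi$ of linear growth, by approximation in $L^2$ of the limit law. For $\Phi(t,m)=\bar\Psi'(m)(\Psi(t)-\bar\Psi(m))$ the right-hand side is $\Lambda\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:learn}(a)]
Take $Q=F^{[p]}(\bx)=\ba\cdot\bh_L^{[p]}(\bx)$. Integration by parts in $\ba$ gives the identity in Lemma~\ref{lem:transfer} with $\Gamma_t=\E[\bh_L^{[p]}(\bx)\cdot\bh_L(\bx^t)\mid\btheta,\bx]$. By Lemma~\ref{lem:herm}, $\Gamma_t\to k_pt^p$ and $\E Q^2\to k_p$. So $\E[Q\phi]\to k_p\tau$, and by Cauchy--Schwarz
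\[
w:=\E\,\phi^{[p]}(\bx)^2\ge k_p\tau^2-o(1).
\]
Let $\varrho_\mu$ be $\varrho$ evaluated at the $\mu$-th sample. Define
\[
\hat\phi(\bx)=\frac1n\sum_{\mu\le n}\varrho_\mu\sum_\kappa\He_\kappa(\bX_\mu)\He_\kappa(\bx),
\]
where $\kappa$ runs over the at most $d_0^{\,p}$ multi-indices of degree $p$. Given $\btheta$, this is an average of i.i.d.\ unbiased estimators of $\phi^{[p]}$. Also $\E[\varrho_1^2\He_\kappa(\bX_1)^2]\le C$. Therefore $\E[\varrho\,\hat\phi(\bx)]=w$ and $\E\hat\phi(\bx)^2\le w+Cd_0^{\,p}/n$. As $\hat\phi(\bx)$ is a function of $(\bx,\cD_n,V)$, \eqref{eq:rho} gives $w^2\le C\,\Pi_n(w+Cd_0^{\,p}/n)$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:learn}(b)]
Passing to a subsequence, fix a hidden layer $\ell$ with $d_\ell=d_h$. We construct side information $U$ about the neurons of this layer with the largest effective readouts. We then show that $U$ predicts more than its information content would allow if $\Pi_n$ were small. Below, $c$ and $C$ do not depend on $\alpha$ or on the cutoff $\beta$.

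\emph{Step 1: effective readouts.} Let $\bx'$ be an auxiliary independent Gaussian input. Let $\bP'$ project onto the line spanned by $\bh_\ell(\bx')$. Let $\be'$ be the direction of $\bg_{\ell+1}(\bx')$, or a fixed unit vector if this vector vanishes. With $\bB_0$ an independent standard Gaussian vector, put
\[
\bB=(\bI-\bP')\bW_{\ell+1}^\intercal\be'+\bP'\bB_0,\qquad\bW^\circ=\bW_{\ell+1}-\be'\bB^\intercal(\bI-\bP').
\]
The vector $\be'$ depends on $\bW_{\ell+1}$ only through $\bW_{\ell+1}\bP'=\bW^\circ\bP'$. So $\bB\in\R^{d_\ell}$ is standard Gaussian and independent of $(\bx,\bx',\bW^\circ,(\bW_k)_{k\ne\ell+1})$. With these variables fixed, for an input $\by$,
\begin{equation}\label{eq:dB}
\nabla_\bB F(\by)=(\bg_{\ell+1}(\by)\cdot\be')\,(\bI-\bP')\bh_\ell(\by).
\end{equation}

\emph{Step 2: side information.} Write $\bh_{\ell-1}^{[1]}(\bx)=\bJ\bx$. Then $|\bJ|^2\le\E_\bx|\bh_{\ell-1}(\bx)|^2=\cO(1)$. Let $\bw_i$ be the rows of $\bW_\ell$, and let the $\bN_i\in\R^{d_0}$ be independent standard Gaussians. Fix $\beta\ge1$ and put
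\[
\omega(y)=\operatorname{sign}(y)\mathbf 1_{|y|>\beta},\qquad\pi_\beta=\mathbb P(|B_1|>\beta),\qquad\bU_i=\bJ^\intercal\bw_i+\bN_i/\sqrt{d_0}.
\]
Let $U$ consist of all the $\omega(B_i)$, together with the $\bU_i$ for which $\omega(B_i)\ne0$. Compare the law of each $\bU_i$ given $\btheta$ with $\cN(0,\bI/d_0)$, and use that $\bB$ is independent of $(\bJ,\bW_\ell)$. This gives
\[
I(U;\cD_n\mid V)\le I(U;\btheta)\le d_\ell\log3+\frac{d_0}2\,d_\ell\,\pi_\beta\,\E|\bJ|^2 .
\]
By the chain rule and $n\ge\alpha d_0d_\ell$, there is $m<n$ such that $G=(\bx,\cD_m,V)$ satisfies
\begin{equation}\label{eq:cheap}
I(U;Y\mid G)\le C\pi_\beta/\alpha+o(1).
\end{equation}

\emph{Step 3: a predictor built from $U$.} Since $\varphi$ is not affine, there is $j\ge2$ with $\hat\varphi_j:=\E[\He_j(Z)\varphi(\sqrt{\sigma_{\ell-1}}Z)]\ne0$. Let $\lambda=k_{\ell-1,1}$. It is positive because it is a factor of $k_1=K'(0)$ in the chain rule. Define a function of $(U,\bx)$ by
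\[
Q=\frac1{\sqrt{d_\ell}}\sum_{i\le d_\ell}\omega(B_i)\He_j(\upsilon_i),\qquad\upsilon_i=\frac{\bU_i\cdot\bx}{\sqrt{1+\lambda}} .
\]
The $\omega(B_i)$ are i.i.d., symmetric and independent of the $\upsilon_i$, and $\upsilon_i=\cO(1)$. Hence
\begin{equation}\label{eq:Q4}
\|Q\|_4\le C\sqrt{\pi_\beta}+o(1).
\end{equation}

The function $\Omega(y)=e^{y^2/2}\int_y^\infty\omega(t)e^{-t^2/2}dt$ is bounded. It satisfies $\E[\omega(B_1)\chi(B_1)]=\E[\Omega(B_1)\chi'(B_1)]$ for Lipschitz $\chi$. In particular $\E\Omega(B_1)=\E[B_1\omega(B_1)]\ge\beta\pi_\beta$. By \eqref{eq:dB}, the identity in Lemma~\ref{lem:transfer} holds with $\Gamma_t$ equal to the average, over the noise in $\bx^t$, of
\begin{equation}\label{eq:Gt}
(\bg_{\ell+1}(\bx^t)\cdot\be')\ \mathbf r^\intercal(\bI-\bP')\bh_\ell(\bx^t),\qquad r_i=\Omega(B_i)\He_j(\upsilon_i)/\sqrt{d_\ell}.
\end{equation}
This quantity is $\cO(1)$, so it suffices to find its limit in probability.

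The inputs $\bx^t$ and $\bx'$ are independent, so their normalized Gram matrix tends to $\Sigma_0=\bI$. By \eqref{eq:bw}, the first factor in \eqref{eq:Gt} tends to
\[
c_\ell=\prod_{k=\ell}^{L-1}\frac{\dot\cT(\Sigma_k)_{12}}{\sqrt{\dot\cT(\Sigma_k)_{22}}},
\]
an empty product if $\ell=L$. It is non-zero because $k_1=\prod_{k=0}^{L-1}\dot\cT(\Sigma_k)_{12}>0$.

For the second factor, condition on $\bx,\bx^t,\bx'$ and the weights below layer $\ell$. The vectors $(B_i,\upsilon_i,z_{\ell,i}(\bx^t),z_{\ell,i}(\bx'))$ are then i.i.d.\ centred Gaussian, with $B_i$ independent of the other entries. By Lemma~\ref{lem:herm}, the variances of the last three entries tend to $1,\sigma_{\ell-1},\sigma_{\ell-1}$. The covariances of $\upsilon_i$ with the last two tend to $t\lambda/\sqrt{1+\lambda}$ and $0$. The law of large numbers gives
\[
\mathbf r\cdot\bh_\ell(\bx^t)\to\E\Omega(B_1)\,\hat\varphi_j\Big(\frac{t\lambda}{\sqrt{(1+\lambda)\sigma_{\ell-1}}}\Big)^j,\qquad\mathbf r\cdot\bh_\ell(\bx')\to0 .
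\]
As $|\bh_\ell(\bx')|^2\to\sigma_\ell>0$, the term with $\bP'$ vanishes in the limit. Thus $\Gamma_t\to\Lambda t^j$ with $|\Lambda|\ge c\beta\pi_\beta$. Given $(\btheta,\bx)$, the variables $U$ and $Y$ are independent. Lemma~\ref{lem:transfer} therefore yields
\begin{equation}\label{eq:corr}
|\E[\varrho Q]|=|\E[\phi Q]|\ge c\beta\pi_\beta-o(1).
\end{equation}

\emph{Step 4: removing $U$.} Apply \eqref{eq:hell} to $\varrho Q$. Compare the law of $(G,U,Y)$ with the law under which $U$ and $Y$ are conditionally independent given $G$. Using \eqref{eq:rho}, \eqref{eq:cheap}, \eqref{eq:Q4} and $\Pi_m\le\Pi_n$, we get
\begin{align*}
|\E[\varrho Q]|&\le\big|\E\big[\E[\varrho\mid G]\,\E[Q\mid G]\big]\big|+2\sqrt{I(U;Y\mid G)}\,\|\varrho\|_4\|Q\|_4\\
&\le C\sqrt{\pi_\beta\Pi_n}+C\pi_\beta/\sqrt\alpha+o(1).
\end{align*}
Choose $\beta=C_1/\sqrt\alpha$ with $C_1$ large. Comparison with \eqref{eq:corr} gives $\liminf\Pi_n\ge c\beta^2\pi_\beta\ge e^{-C/\alpha}$.
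\end{proof}

\end{document}
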